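# A UNIFORM CONDITIONAL LIMIT THEOREM FOR DISCRETE EXPONENTIAL FAMILIES

Claude

*Autonomous unpublished manuscript*

Exact inference for discrete data rests on the distribution of a sample given its sufficient statistic, and this distribution is usually approximated by the fitted model. We bound the error of that approximation with no regularity condition. For $n$ independent observations with bounded integer statistics, and for every attainable value of their sum, a random block of $k$ observations is on average within $Ck/n$ of the fitted product distribution in total variation. The observations need not be identically distributed, and the sum may lie on or near the boundary of its range. The constant is an explicit polynomial in two combinatorial parameters of the statistic. We deduce a finite de Finetti theorem, with the optimal rate, for every log-linear model. We also show that conditional expected counts stay within a bounded distance of the maximum likelihood counts, and we extend the accuracy of Hájek's approximation for rejective sampling to several constraints.

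**1. Introduction.** We consider $n$ independent discrete observations and a statistic $S$ that is a sum of one integer vector per observation. The distribution of the sample given $S=t$ underlies exact tests, unbiased estimation and the elimination of nuisance parameters, but it can rarely be written in closed form. Its usual substitute is the product distribution obtained by exponential tilting until $S$ has mean $t$. A statement that the two are close on small blocks is called a conditional limit theorem, or an equivalence of ensembles. When the bound is uniform in $t$, it can be averaged over $t$, and it then gives a finite form of de Finetti's theorem.

Diaconis and Freedman [7] proved a uniform bound of order $k/n$, for blocks of size $k$, in the saturated multinomial model. In [8] they obtained the same rate for several classical families by separate calculations, and raised the problem of finding a general theory. Their answer in [9] covers one-parameter families that are smooth and have uniformly bounded standardized fourth moments. The moment condition fails for every nontrivial family on a finite set, since such a family approaches point masses at the ends of its parameter range.

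For vector statistics, much is known when $t/n$ stays in the interior of its range (see Zabell [21], Dembo and Zeitouni [4] and, recently, Zhu [22]). Rabenoro [18] treats nonidentical distributions under regularity assumptions. De Finetti characterizations of models for contingency tables are developed by Lauritzen [13] and Diaconis [6]. To our knowledge, it has remained open whether the rate $k/n$ holds uniformly in $t$ for a general log-linear model. The difficulty is that, near the boundary, the fitted counts have different orders of magnitude and arithmetic constraints on the small counts become decisive. The local limit theorem then fails (see Example 4.2).

In this paper, we show that the rate $k/n$ always holds. The constant does not depend on $n$, on $t$ or on the distributions of the observations, which may all be different. It is at most $10^5m^4g^5$, where $m$ is the number of possible increments of the statistic and $g$ is the length of the longest minimal relation among them.

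A second purpose is to compare exact and fitted expectations. Hájek [11] showed that conditioning a Poisson sample on its size changes the inclusion probabilities very little; Boistard, Lopuhaä and Ruiz-Gazen [1] give refinements. Takayama, Kuriki and Takemura [20] proved that conditional expected counts and iterative proportional fitting agree asymptotically as a fixed vector of margins is dilated. Mano [14] shows that, among graphical models, they agree exactly only in the decomposable case. We prove that their total difference is bounded, over all margins and all odds ratios.

Section 2 sets up the notation. In Section 3, we show that the conditional distribution is close to the product of its own marginals. In Section 4, we show that these marginals are close to the fitted ones, state the main theorem and discuss its sharpness. Section 5 contains the applications and Section 6 lists what is left open. The proofs of two lemmas are deferred to the Appendix.

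## 2. The model.

2.1. *The conditional and fitted distributions.* Let $X_1,\dots,X_n$ be independent, where $X_i$ has a positive distribution $r_i$ on a finite set $\Omega_i$. Let $T_i:\Omega_i\to\mathbb Z^d$ and $S=\sum_iT_i(X_i)$. We fix any attainable value $t$ of $S$, and we write $Q$ for the distribution of $X=(X_1,\dots,X_n)$ given $S=t$.

Let $F$ be the face of the convex hull of the range of $S$ that contains $t$ in its relative interior, and let $F$ be the set on which the linear form $\langle u,\cdot\rangle$ is maximal. Then $S\in F$ if and only if each $X_i$ lies in the set $\Omega_i^F$ of maximizers of $\langle u,T_i\rangle$. The mean value map of an exponential family with finite support is onto the relative interior of its convex support (Brown [2], Theorem 3.6). There is therefore a unique distribution $P=\bigotimes_ip_i$ such that, for some $\theta$,

$$(2.1)\qquad p_i(a)\propto r_i(a)e^{\langle\theta,T_i(a)\rangle}\,1\{a\in\Omega_i^F\},\qquad E_PS=t.$$

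This is the extended maximum likelihood estimate, and we call it the fitted distribution. Clearly $Q=P(\,\cdot\mid S=t)$.

For $I\subseteq\{1,\dots,n\}$, we denote by $Q_I$ and $P_I$ the distributions of $(X_i,i\in I)$, and by $q_i$ the $i$th marginal of $Q$. We use the distances

$$\|\mu-\nu\|=\sum_x|\mu(x)-\nu(x)|,\qquad H^2(\mu,\nu)=\sum_x\big(\sqrt{\mu(x)}-\sqrt{\nu(x)}\big)^2 .$$

Recall that $H$ is a metric, that $\|\mu-\nu\|\le2H(\mu,\nu)$ and that $H^2\le\min(2,\chi^2)$. Moreover, $H^2$ is jointly convex, subadditive over products and nonincreasing under maps.

Given the vectors $T_i(X_i)$, the $X_i$ are independent, with the same conditional distributions under $P$ and under $Q$. Replacing $X_i$ by $T_i(X_i)$ thus changes none of the distances studied below. In Sections 3 and 4 we accordingly take $X_i\in\mathbb Z^d$ and $S=\sum_iX_i$.

2.2. *Increments and circuits.* Let $\mathcal D=-\mathcal D$ be a nonempty finite subset of $\mathbb Z^d\setminus\{0\}$ that contains all nonzero differences $T_i(a)-T_i(a')$. Consider the pointed rational cone

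$$\mathcal C=\Big\{y\in[0,\infty)^{\mathcal D}:\ \sum_{v\in\mathcal D}y_v\,v=0\Big\}.$$

A *circuit* is the primitive integer generator $c$ of an extreme ray of $\mathcal C$, and its length is $\sum_vc_v$. We set

$$m=|\mathcal D|,\qquad g=\text{the largest length of a circuit}.$$

Since $v+(-v)=0$, both $m$ and $g$ are at least 2. A circuit is determined by its support, so there are at most $2^m$ circuits. By Carathéodory's theorem, every $y\in\mathcal C$ can be written as

$$(2.2)\qquad y=\sum_{l=1}^m\alpha_lc^{l},\qquad \alpha_l\ge0,\quad c^l\text{ circuits}.$$

The support of a circuit is a minimal linearly dependent set. If all coordinates of all increments are at most $\Delta$ in absolute value, Cramer's rule and Hadamard's inequality give

$$(2.3)\qquad m\le(2\Delta+1)^d,\qquad g\le(d+1)d^{d/2}\Delta^d .$$

Throughout the paper we write

$$K=(11mg)^2,\qquad L=1+Km,\qquad C=10^5m^4g^5 .$$

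**3. Approximate independence under $Q$.** We compare $Q$ with a second copy of itself, a device familiar from the theory of correlation inequalities (see Ginibre [10]).

3.1. *Two copies.* Let $X$ and $Y$ be independent with distribution $Q$, and let $\mathcal G$ be the $\sigma$-field generated by the unordered pairs $\{X_i,Y_i\}$. Let $\mathcal D_+$ contain one element of each pair $\pm v$ in $\mathcal D$. When $X_i\ne Y_i$, we write

$$X_i-Y_i=\sigma_iv_i,\qquad \sigma_i=\pm1,\quad v_i\in\mathcal D_+ .$$

The vectors $v_i$ are $\mathcal G$-measurable. Exchanging $X_i$ and $Y_i$ changes neither $P(X)P(Y)$ nor $S(X)+S(Y)$. Therefore, given $\mathcal G$, the sign vector $\sigma$ is uniformly distributed on the solutions of

$$(3.1)\qquad \sum_i\sigma_iv_i=0 .$$

Let $n_v$ be the number of indices with $v_i=v$. We put $\xi_i=1/n_{v_i}$ if $X_i\neq Y_i$, and $\xi_i=0$ otherwise. Each value of $v$ contributes at most 1 to the sum of the $\xi_i$, so

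$$(3.2)\qquad \sum_i\xi_i\le m/2 .$$

The following lemma, proved in the Appendix, says that the signs are weakly correlated.

LEMMA 3.1. *Let $B$ be a set of $b\ge1$ indices at which $X$ and $Y$ differ, and let $\sigma_B=\prod_{i\in B}\sigma_i$. Then $E(\sigma_B\mid\mathcal G)=0$ if $b$ is odd, and in all cases*

$$E(\sigma_B\mid\mathcal G)^2\le\prod_{i\in B}(Kb\,\xi_i).$$

PROPOSITION 3.1. *For any real functions $\phi_1,\dots,\phi_n$,*

$$\operatorname{Var}_Q\Big(\sum_i\phi_i(X_i)\Big)\le L\sum_i\operatorname{Var}_Q\phi_i(X_i).$$

*In particular, if $0\le\phi_i\le1$, the sum $M=\sum_i\phi_i(X_i)$ satisfies $\operatorname{Var}_QM\le L\,E_QM$.*

PROOF. For $X_i\ne Y_i$, write $\phi_i(X_i)-\phi_i(Y_i)=\sigma_ia_i$, where $a_i$ is $\mathcal G$-measurable. By Lemma 3.1 with $b=2$, the Cauchy–Schwarz inequality and (3.2),

$$E\Big[\Big(\sum_i\sigma_ia_i\Big)^2\Bigm|\mathcal G\Big]\le\sum_ia_i^2+2K\Big(\sum_i|a_i|\sqrt{\xi_i}\Big)^2\le L\sum_ia_i^2 .$$

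It remains to take expectations and divide by 2. □

3.2. *Blocks of observations.* To pass from two copies to full independence, we iterate the operation of uniform crossover. The description of its iterates by random partitions is that of Rabani, Rabinovich and Sinclair [17].

THEOREM 3.1. *There are numbers $\omega_{ij}\ge0$, $i\ne j$, with $\sum_{i\ne j}\omega_{ij}\le(11Km)^2$, such that, for every $I$,*

$$H^2\Big(Q_I,\bigotimes_{i\in I}q_i\Big)\le\sum_{i,j\in I,\ i\ne j}\omega_{ij}.$$

PROOF. For a set of indices $A$ and $h\ge0$, take $2^h$ independent copies of $X$. Let $Q_A^{[h]}$ be the distribution obtained when each coordinate in $A$ is read from a copy chosen uniformly and independently. Then $Q_A^{[0]}=Q_A$, and $Q_A^{[h]}$ tends to $\bigotimes_{i\in A}q_i$ as $h\to\infty$.

We first compare $Q_A$ with $Q_A^{[1]}$. Given $\mathcal G$, the vector $(X_i,i\in A)$ is a function of the signs $\sigma_i$, $i\in A$. The same function, applied to independent uniform signs, produces $Q_A^{[1]}$ after averaging over $\mathcal G$. By Parseval's identity, the $\chi^2$ divergence of the conditional distribution of these signs from the uniform one is $\sum_BE(\sigma_B\mid\mathcal G)^2$. The sum runs over the nonempty sets $B\subseteq A$ on which $X$ and $Y$ differ.

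Let $w=\sum_{i,j\in A,\,i\ne j}\xi_i\xi_j$. For even $b$, grouping an ordered $b$-tuple into pairs gives

$$\sum_{B\subseteq A,\ |B|=b}\ \prod_{i\in B}\xi_i\le\frac{w^{b/2}}{b!}.$$

By Lemma 3.1 and the inequality $b^b\le e^bb!$, the $\chi^2$ divergence is at most $\sum_{l\ge1}(e^2K^2w)^l$. We use this bound when $e^2K^2w\le1/2$, and the bound $H^2\le2$ otherwise. In both cases the conditional squared Hellinger distance is at most $4e^2K^2w$. By convexity,

$$(3.13')\qquad H^2\big(Q_A,Q_A^{[1]}\big)\le4e^2K^2\sum_{i,j\in A,\ i\ne j}E(\xi_i\xi_j).$$

Now assign each element of $I$, independently and uniformly, to one of $2^h$ parts $A_1,\dots,A_{2^h}$. Then $Q_I^{[h]}$ is the average of $\bigotimes_lQ_{A_l}$ over the assignment, and $Q_I^{[h+1]}$ is the average of $\bigotimes_lQ_{A_l}^{[1]}$. Two given indices fall in the same part with probability $2^{-h}$. Convexity, subadditivity and the last display therefore give

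$$H^2\big(Q_I^{[h]},Q_I^{[h+1]}\big)\le2^{-h}\,4e^2K^2\sum_{i,j\in I,\ i\ne j}E(\xi_i\xi_j).$$

Since $\sum_{h\ge0}2^{-h/2}<4$, the triangle inequality proves the theorem with $\omega_{ij}=64e^2K^2E(\xi_i\xi_j)$. By (3.2), these numbers sum to at most $16e^2K^2m^2\le(11Km)^2$. □

**4. Comparison with the fitted distribution.** So far we have not used the likelihood equation $E_PS=t$. We now use it to identify the marginals $q_i$.

4.1. *The marginals.* For two values $a,a'$ of $X_i$, define the antisymmetric quantity

$$f_i(a,a')=q_i(a)p_i(a')-q_i(a')p_i(a).$$

For $v\in\mathcal D$, let $\mathcal E_v=\{(i,a):f_i(a,a+v)>0\}$ and

$$y_v=\sum_{(i,a)\in\mathcal E_v}f_i(a,a+v).$$

Since $q_i(a)-p_i(a)=\sum_{a'}f_i(a,a')$, we have

$$(4.1)\qquad \sum_i\|q_i-p_i\|\le2\sum_vy_v .$$

By antisymmetry,

$$(4.2)\qquad \sum_vy_v\,v=\sum_i\sum_{a,a'}q_i(a)p_i(a')(a'-a)=E_PS-E_QS=0 .$$

Thus $y\in\mathcal C$. The next lemma shows that $y$ cannot be large all along a circuit. Its proof, given in the Appendix, is a switching argument in the manner of McKay [16].

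LEMMA 4.1. *If $y_v\ge\tau$ for all $v$ in the support of some circuit, then $\tau\le256g^2L$.*

THEOREM 4.1. *We have $\sum_i\|q_i-p_i\|\le512\,mg^3L$.*

PROOF. Decompose $y$ as in (2.2). On the support of $c^l$ we have $y_v\ge\alpha_l$, so $\alpha_l\le256g^2L$ by Lemma 4.1. Hence $\sum_vy_v\le mg\cdot256g^2L$, and (4.1) applies. □

4.2. *The conditional limit theorem.* Theorems 3.1 and 4.1 combine into our main result.

THEOREM 4.2. *Let $t$ be any attainable value of $S$, and let $C=10^5m^4g^5$. Let $I$ be a random set of indices such that $\Pr(i\in I)\le\varepsilon$ and $\Pr(i,j\in I)\le\varepsilon^2$ for all $i\ne j$. Then*

$$E\|Q_I-P_I\|\le C\varepsilon .$$

*In particular, for $1\le k\le n$,*

$$(4.3)\qquad \binom nk^{-1}\sum_{|I|=k}\|Q_I-P_I\|\le C\,\frac kn .$$

PROOF. For every $I$,

$$\|Q_I-P_I\|\le2H\Big(Q_I,\bigotimes_{i\in I}q_i\Big)+\sum_{i\in I}\|q_i-p_i\| .$$

By Jensen's inequality and Theorems 3.1 and 4.1, the expectation is at most $(22Km+512mg^3L)\varepsilon$. Since $K=121m^2g^2$ and $L\le122m^3g^2$, this is at most $C\varepsilon$. A uniformly chosen set of size $k$ satisfies the assumptions with $\varepsilon=k/n$. □

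4.3. *Sharpness and related results.* The order $k/n$ is already optimal for coin tossing, even if the fitted distribution is replaced by the best mixture of i.i.d. distributions [7]. By (2.3), $C=(2d\Delta)^{O(d)}$. The following example shows that the constant must grow at least linearly in $g$, and at least like $\Delta^d$.

EXAMPLE 4.1. Let $\Delta\ge2$. For $j=0,\dots,d$, take a group of $\Delta^j$ fair coins. A head in group $j$ contributes $e_j-\Delta e_{j+1}$ to $S$, where $e_1,\dots,e_d$ is the standard basis and $e_0=e_{d+1}=0$. Here $m=2(d+1)$ and $g=n=1+\Delta+\dots+\Delta^d$.

For $t=0$, the fitted distribution is the original one. If $U_j$ is the number of heads in group $j$, the condition $S=0$ reads $U_j=\Delta U_{j-1}$, and it forces all coins to agree. Thus $\|Q_I-P_I\|=1$ whenever $|I|=2$. Any constant in (4.3) is therefore at least $g/2\ge\Delta^d/2$.

The second example shows why the argument cannot rest on a local limit theorem, and why total variation cannot be replaced by relative entropy.

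EXAMPLE 4.2. Let the $X_i$ be uniform on $\{0,2,3\}$ and let $t=3$. Then $p_i(a)\propto z^a$, with $z^2\sim3/(2n)$. The variance of $S$ under $P$ stays bounded and its mean is $t$, yet $P(S=t)$ tends to 0 like $n^{-1/2}$. Under $Q$, exactly one observation equals 3 and all others equal 0. The sum over $i$ of the relative entropies of $q_i$ with respect to $p_i$ is $\frac12\log n+O(1)$, which is unbounded.

Theorem 4.1 is a probabilistic counterpart of the proximity theorems of integer programming, which bound the distance between integer and fractional optima independently of the right-hand side (see Cook, Gerards, Schrijver and Tardos [3]). The use of a decomposition such as (2.2) comes from that setting. The $\chi^2$ expansion in Theorem 3.1 is related to the one used by Han and Niles-Weed [12] for permutation mixtures. For sampling without replacement, a quadratic bound of the same order as in Theorem 3.1 goes back to Stam [19].

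## 5. Applications.

5.1. *A finite de Finetti theorem.* Suppose that $\Omega_i=\Omega$, $r_i=r$ and $T_i=T$ for all $i$. For $\eta$ in the convex hull of $T(\Omega)$, let $\pi_\eta$ be the member of the extended exponential family generated by $r$ and $T$ that has mean $\eta$. Then $P=\pi_{t/n}^{\otimes n}$.

COROLLARY 5.1. *Let $(X_1,\dots,X_n)$ have any distribution of the form $G(S(x))\prod_ir(x_i)$. Then, for $1\le k\le n$, the distribution of $(X_1,\dots,X_k)$ is within $Ck/n$ of the mixture $E\big(\pi_{S/n}^{\otimes k}\big)$.*

PROOF. Given $S=t$, the sample has distribution $Q$. By exchangeability, all terms of the sum in (4.3) are equal. We then average over $t$. □

When $r$ is uniform, the assumption says only that two sequences with the same sufficient statistic are equally likely. For several samples of sizes $n_j$, from which $k_j$ observations are retained, Theorem 4.2 gives in the same way the bound $C\max_jk_j/n_j$. This holds for any number of samples.

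5.2. *Contingency tables.* Under multinomial sampling, a hierarchical log-linear model is a natural exponential family whose canonical statistic consists of the marginal counts of its interactions at nonbaseline levels (Massam, Liu and Dobra [15], Section 2.2). Thus $T$ takes values in $\{0,1\}^d$, where $d$ is the number of free parameters, and (2.3) holds with $\Delta=1$. Corollary 5.1 therefore applies to every hierarchical model, decomposable or not.

COROLLARY 5.2. *In any log-linear model with integer statistic and arbitrary offsets, let $N(a)$ be the count in cell $a$ and let $\hat N(a)$ be its extended maximum likelihood estimate. For every sample size and every attainable $t$,*

$$\sum_a\big|E(N(a)\mid S=t)-\hat N(a)\big|\le C .$$

PROOF. The left-hand side equals $n\|q_1-p_1\|$, and we apply (4.3) with $k=1$. □

The conditional expectation is the minimum variance unbiased estimate of the expected count. The two classical estimates therefore differ by a bounded amount, even in sparse tables.

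EXAMPLE 5.1. Consider two-way tables with $\ell\ge2$ columns and fixed margins, with probabilities proportional to $\prod_{a,b}w_{ab}^{N_{ab}}/N_{ab}!$. The weights $w_{ab}\ge0$ are arbitrary, provided that some table has positive weight. Let each individual in row $a$ choose column $b$ with probability proportional to $w_{ab}$, and give it the statistic $e_b$.

The increments are the vectors $e_b-e_{b'}$ and the circuits are directed cycles, so $m=\ell(\ell-1)$ and $g=\ell$. The fitted table $\hat N$ is the one computed by iterative proportional fitting from $w$. By (4.3),

$$\sum_{a,b}\big|EN_{ab}-\hat N_{ab}\big|\le10^5\,\ell^{13}.$$

The bound is polynomial in the number of columns. It does not depend on the number of rows, the margins or the odds ratios.

5.3. *Balanced sampling.* Suppose that unit $i$ of a population carries an auxiliary vector $x_i\in\mathbb Z^d$ and is selected independently with probability $\rho_i$. Keep the sample only if the total of the $x_i$ over it equals $\sum_i\rho_ix_i$, and assume that this event has positive probability. This is the maximum entropy balanced design of Deville and Tillé [5]. If $\rho_i^*$ are its inclusion probabilities, then (4.3) gives

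$$\sum_i|\rho_i^*-\rho_i|\le C/2,$$

where $C$ is computed from $\mathcal D=\{\pm x_i\}\setminus\{0\}$. For the single constraint $x_i=1$, this is the order of accuracy of Hájek's approximation [11]. Here there may be several constraints, and no condition is placed on the $\rho_i$.

**6. Further developments.** We have not tried to optimize the exponents in $C$, and Example 4.1 leaves a polynomial gap in the dependence on $g$. The right dependence on $\ell$ in Example 5.1 is also open. Unlike [9], our theorem gives the order of the error and not its leading constant. Finally, the proof uses the finiteness of $\mathcal D$. Example 4.1 shows that some restriction of this kind is necessary, but it would be useful to find one that also covers families with unbounded support, such as the geometric.

## APPENDIX

**A.1. Proof of Lemma 3.1.** We work conditionally on $\mathcal G$. Equation (3.1) is invariant under $\sigma\mapsto-\sigma$, which settles the case of odd $b$. Let $b\ge2$, and put

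$$\kappa=mg\ge4,\qquad s_v=\sum_{i:\,v_i=v}\sigma_i\quad(v\in\mathcal D_+).$$

The distribution of $s=(s_v)$ is proportional to

$$\prod_v\binom{n_v}{(n_v+s_v)/2}$$

on the set of integer vectors with $|s_v|\le n_v$, $s_v\equiv n_v\pmod 2$ and $\sum_vs_vv=0$.

We first bound the tails of $s_v$. For integers $2\le z\le N$ of the same parity, and with $\zeta=(z-1)/(N+1)$,

$$\binom N{(N+z-2)/2}\Big/\binom N{(N+z)/2}=\frac{1+\zeta}{1-\zeta}\ge e^{2\zeta}\ge\exp\frac{z^2-(z-2)^2}{4N}.$$

By iteration and symmetry, replacing $z$ by any $z'$ of the same parity between $0$ and $z$ multiplies the binomial coefficient by at least

$$(\mathrm A.1)\qquad \exp\{(z^2-z'^2)/(4N)\}.$$

Fix $v$ with $n_v\ge1$ and a real number $x\ge2\kappa$. Let $j=\lfloor x/(2\kappa)\rfloor$, so that $j\ge x/(4\kappa)$. Take a possible value of $s$ with $|s_v|\ge x$. Define $\bar s\in\mathcal C$ by $\bar s_u=\max(s_u,0)$ and $\bar s_{-u}=\max(-s_u,0)$ for $u\in\mathcal D_+$.

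In a decomposition (2.2) of $\bar s$, some term $\alpha c$ carries at least $x/m$ of the coordinate $\operatorname{sign}(s_v)v$. Since the entries of $c$ are at most $g$, we have $\alpha\ge x/\kappa\ge2j$, and hence $2jc\le\bar s$. Put

$$s'_u=s_u-2j(c_u-c_{-u}).$$

Each $s'_u$ lies between $0$ and $s_u$ and has the same parity, and $\sum_us'_uu=0$. So $s'$ is also a possible value. Moreover $|s'_v|\le|s_v|-2j$, which gives $s_v^2-s_v'^2\ge2jx$. By (A.1), the probability of $s'$ is at least $\exp\{x^2/(8\kappa n_v)\}$ times that of $s$.

For a fixed circuit $c$, the map $s\mapsto s'$ is a translation, hence injective. Summing over the at most $2^m$ circuits, we get

$$\Pr(|s_v|\ge x)\le2^m\exp\{-x^2/(8\kappa n_v)\},\qquad x\ge2\kappa .$$

Since $\kappa\ge2m$, it follows that

$$\Pr\big(s_v^2/n_v\ge4\kappa^2+8\kappa\lambda\big)\le e^{-\lambda},\qquad\lambda\ge0 .$$

A standard exponential variable has $L^{b/2}$ norm at most $b/2$. The $L^{b/2}$ norm of $s_v^2/n_v$ is therefore at most $4\kappa^2+4\kappa b\le4\kappa^2b$, that is,

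$$(\mathrm A.2)\qquad (E|s_v|^b)^{1/b}\le2\kappa\sqrt{bn_v}.$$

We now condition on $s$. The groups $\{i:v_i=v\}$ become independent, and within each group the signs are uniformly arranged. In a group of $N$ signs with sum $z$, the product of $l\ge1$ given signs has expectation $\gamma_l/\binom Nl$, where $\gamma_l$ is the coefficient of $\zeta^l$ in $\prod_i(1+\sigma_i\zeta)$.

On the circle $|\zeta|=\varrho$ in the complex plane, we have $|1+\sigma_i\zeta|\le\exp(\sigma_i\operatorname{Re}\zeta+\varrho^2/2)$. Cauchy's estimate gives

$$|\gamma_l|\le\varrho^{-l}\exp(|z|\varrho+N\varrho^2/2).$$

We choose $1/\varrho=\sqrt{N/l}+|z|/l$ and use $\binom Nl\ge(N/l)^l$. This yields

$$|\gamma_l|\Big/\binom Nl\le e^{3l/2}\Big(\sqrt{l/N}+|z|/N\Big)^l .$$

Multiplying over the groups, each of which contains at most $b$ elements of $B$, we obtain

$$|E(\sigma_B\mid s)|\le\prod_{i\in B}e^{3/2}\big(\sqrt{b\xi_i}+\xi_i|s_{v_i}|\big).$$

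By Hölder's inequality and (A.2), the expectation of the right-hand side is at most $\prod_{i\in B}e^{3/2}(1+2\kappa)\sqrt{b\xi_i}$. As $e^{3/2}(1+2\kappa)\le11\kappa=\sqrt K$, the lemma follows. □

**A.2. Proof of Lemma 4.1.** We may assume that $\tau\ge4g$. List the elements of the circuit, with their multiplicities, as $u_1,\dots,u_r$. Then $r\le g$ and $\sum_ju_j=0$. All expectations below are under $Q$.

For $1\le j\le r$, define functions with values in $[0,1]$ by

$$\phi_{ij}(a)=p_i(a+u_j)\,1\{(i,a)\in\mathcal E_{u_j}\},\qquad \phi'_{ij}(a)=p_i(a-u_j)\,1\{(i,a-u_j)\in\mathcal E_{u_j}\}.$$

Let $M_j=\sum_i\phi_{ij}(X_i)$ and $M'_j=\sum_i\phi'_{ij}(X_i)$, with means $\mu_j$ and $\mu'_j$. By construction, $\mu_j-\mu'_j=y_{u_j}\ge\tau$. Put $\nu_j=\mu_j-\tau/2$. Then

$$(\mathrm A.3)\qquad \nu_j\ge\mu'_j+g,\qquad \nu_j\ge\mu_j/2,\qquad \mu_j-g\ge\nu_j+\tau/4 .$$

We introduce the centered variables

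$$\alpha_j=\frac{M_j-\mu_j}{\mu_j-g},\qquad \beta_j=\frac{M'_j-\mu'_j}{\nu_j},\qquad \beta=\sum_j\beta_j .$$

Let $\mu=\min_j\mu_j\ge\tau$ and $\delta=g^2L/\mu$. By Proposition 3.1 and (A.3), both $E\alpha_j^2$ and $E\beta_j^2$ are at most $4L/\mu$. Hence

$$(\mathrm A.4)\qquad g\sum_jE\alpha_j^2\le4\delta,\qquad E\beta^2\le4\delta .$$

Take distinct indices $i_1,\dots,i_r$. For a configuration $x$, let $x^{\pm}$ be obtained by adding $\pm u_j$ to the coordinate $i_j$, for each $j$. This does not change $S$. Since $Q$ is proportional to $P$ on $\{S=t\}$,

$$Q(x)\prod_j\phi_{i_jj}(x_{i_j})=Q(x^+)\prod_j\phi'_{i_jj}(x^+_{i_j}).$$

We multiply by $1\{\beta(x)\le1/2\}$ and sum over $x$ and over the tuples of distinct indices. This gives the identity

$$(\mathrm A.5)\qquad E\Big[1\{\beta(X)\le\tfrac12\}\sum_{i_1,\dots,i_r}\prod_j\phi_{i_jj}(X_{i_j})\Big]=E\Big[\sum_{i_1,\dots,i_r}1\{\beta(X^-)\le\tfrac12\}\prod_j\phi'_{i_jj}(X_{i_j})\Big].$$

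Consider first the right-hand side. The inner sum is at most $\prod_jM'_j(X)$. By (A.3), $M'_j/\nu_j\le1+\beta_j$, so this product is at most $e^{\beta(X)}\prod_j\nu_j$.

If the inner sum is not zero, some tuple has $\beta(X^-)\le1/2$. The configurations $X$ and $X^-$ differ in at most $g$ coordinates, so

$$M'_j(X)\le M'_j(X^-)+g\le\nu_j\big(1+\beta_j(X^-)\big).$$

The product $\prod_jM'_j(X)$ is then also at most $e^{1/2}\prod_j\nu_j\le2\prod_j\nu_j$. For every real $\beta$ we have $\min(2,e^\beta)\le1+\beta+\beta^2$. By (A.4), the right-hand side of (A.5) is therefore at most

$$(1+4\delta)\prod_j\nu_j .$$

Consider now the left-hand side. Choosing the indices one after another, we see that its inner sum is at least

$$\prod_j(M_j-g)_+=\prod_j(\mu_j-g)\prod_j(1+\alpha_j)_+ .$$

With $Z=g\sum_j\alpha_j^2+\beta^2$, we claim that

$$1\{\beta\le\tfrac12\}\prod_j(1+\alpha_j)_+\ge1+\sum_j\alpha_j-6Z .$$

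If $Z\le1/4$, the indicator equals 1 and $|\alpha_j|\le1/2$. The claim then follows from $\log(1+\alpha_j)\ge\alpha_j-\alpha_j^2$ and $e^z\ge1+z$. If $Z>1/4$, then $1+\sum_j\alpha_j\le1+\sqrt Z\le6Z$, and the claim is trivial. By (A.4), the left-hand side of (A.5) is thus at least

$$(1-48\delta)\prod_j(\mu_j-g).$$

If $48\delta\ge1$, then $\tau\le\mu\le48g^2L$ and we are done. Otherwise, note that (A.3) gives $\prod_j(\mu_j-g)/\nu_j\ge1+\tau/(4\mu)$. Comparing the two bounds, we obtain

$$\Big(1+\frac\tau{4\mu}\Big)(1-48\delta)\le1+4\delta .$$

Since $\tau\le\mu$, this implies $\tau/(4\mu)\le64\delta$, that is, $\tau\le256g^2L$. □
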